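\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{sketch}{\begin{proof}[Proof Sketch]}{\end{proof}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\acc}{\mathrm{acc}}
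\newcommand{\PrM}{\mathrm{Pr}^{\M}}
\newcommand{\Pmax}{\mathrm{Pr}^{\M}_{\max}}

\title{The Complexity of Probabilistic Model Checking\\ against Families of Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of finite automata describes an $\omega$-regular language through the prefixes and
periods of its ultimately periodic words. Baier, Kl\"uppelholz and Spork recently showed that
Markov chains can be checked in polynomial time against saturated families of deterministic
automata (FDFA), and against saturated, power-unambiguous families of unambiguous automata (FUFA)
whose leading automaton is deterministic. We study two questions that this result raises:
(1)~Does tractability extend to Markov decision processes (MDPs)? (2)~Which of the hypotheses on
the family are needed?
For (1), we translate saturated FDFA into good-for-MDPs B\"uchi automata of polynomial size. This
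gives a polynomial-time algorithm for MDPs. With unambiguous progress automata the problem is
EXPTIME-complete.
For (2), we show that Markov chains require neither saturation nor power-unambiguity. The time
$N^{O(k)}$ suffices on inputs of length $N$ whenever the family represents an $\omega$-regular
language, its leading automaton is $k$-ambiguous, and its progress automata are polynomially
ambiguous. The exponent is optimal up to a constant factor under the exponential time hypothesis.
For general FUFA, whose complexity was left open, the problem is PSPACE-complete.
\end{abstract}

\section{Introduction}

The cost of verifying a probabilistic system against an $\omega$-regular property depends on how
the property is presented. Deterministic Rabin automata admit polynomial-time algorithms for both
discrete-time Markov chains (DTMCs) and Markov decision processes (MDPs) \cite{BK}. For
nondeterministic B\"uchi automata, DTMC model checking is already PSPACE-complete \cite{Var,CY}.
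Two intermediate models retain tractability: unambiguous B\"uchi automata (UBA) for DTMCs
\cite{BKKMW}, and good-for-MDPs automata for MDPs \cite{GFM}.

\emph{Families of finite automata} are a different kind of presentation. They specify which
ultimately periodic words $uv^\omega$ have the property, and these words determine it \cite{CNP}.
A \emph{leading automaton} reads $u$, and the state it reaches selects a \emph{progress automaton}
that reads $v$. The family is \emph{saturated} if its verdict does not depend on how a word is
split into $u$ and $v$, provided that $v$ loops in the leading automaton. Saturated families of
deterministic automata (FDFA) can be exponentially smaller than deterministic Rabin automata
\cite{ABF}. Weakening saturation to \emph{almost saturation} can save another exponential
\cite{LST,BLLS}.

The work closest to ours is by Baier, Kl\"uppelholz and Spork \cite{BKS}, who gave a
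polynomial-time algorithm for DTMCs against saturated FDFA. They also introduced FUFA, which have
a nondeterministic leading automaton and unambiguous progress automata. Their algorithm extends
to saturated, power-unambiguous FUFA with a deterministic leading automaton (dFUFA). Among the
problems they leave open are the complexity for general FUFA, the complexity for prefix properties
given by unambiguous finite automata (UFA), and whether dFUFA can be exponentially smaller than
saturated FDFA. They do not treat MDPs. For MDPs, the only earlier method we know of goes through
a B\"uchi automaton \cite{ABF} and a general exponential construction \cite{CY}.

We determine the complexity for both kinds of system, as shown in Table~\ref{tab}. Throughout, the
input family is promised to represent an $\omega$-regular language.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Specification & DTMC & MDP (maximal probability)\\
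\midrule
saturated or almost saturated FDFA & P & P\\
arbitrary FDFA & P & PSPACE-complete\\
dFUFA, and the class $(\ast)$ for fixed $k$ & P & EXPTIME-complete\\
FUFA & PSPACE-complete & EXPTIME-complete\\
leading DFA, progress NFA (FNFA) & PSPACE-complete & EXPTIME-complete\\
\bottomrule
\end{tabular}
\caption{The class $(\ast)$ allows a $k$-ambiguous leading automaton and polynomially ambiguous
progress automata. Below the first row, no upper bound uses saturation. In the last three rows,
the lower bounds hold for saturated families, and for (d)FUFA under all conventions of
\cite{BKS}. The DTMC bound for saturated FDFA and saturated, power-unambiguous dFUFA is due to
\cite{BKS}.}
\label{tab}
\end{table}

\paragraph{Main Contributions.}
The paper provides
\begin{itemize}
\item a polynomial translation from almost saturated FDFA to good-for-MDPs automata, and hence
polynomial-time model checking of MDPs (Section~\ref{sec:mdp});
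\item an $N^{O(k)}$ algorithm for DTMCs against the class $(\ast)$, with no saturation or
power-unambiguity hypothesis (Section~\ref{sec:dtmc});
\item matching lower bounds, including answers to the three open problems above
(Section~\ref{sec:lower}).
\end{itemize}
Every proof sketch is expanded to a complete proof in the Appendix.

\section{Preliminaries}

\paragraph{Words.}
For $E\subseteq\Sigma^\omega$, let $\UP(E)$ be the set of words in $E$ of the form $uv^\omega$.
If $E,E'$ are $\omega$-regular, then $\UP(E)\subseteq E'$ implies $E\subseteq E'$ \cite{CNP}.
A nonempty word is \emph{primitive} if it is not a proper power. Rotations of primitive words are
primitive, and two nonempty words commute iff they are powers of the same primitive word. If $x$
is primitive and $v^\omega=x^\omega$, then $v\in x^+$. By the theorem of Lyndon and
Sch\"utzenberger \cite{LS}, $x^2y^2$ is primitive whenever $xy\neq yx$.

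\paragraph{Automata.}
Finite automata have one initial state. Deterministic automata are total, and $p\cdot w$ is the
state reached from $p$ on $w$. An NFA is \emph{polynomially ambiguous} if the number of its
accepting runs on a word is bounded by some polynomial in the length of the word. It is a UFA if
this number is at most one. A word $v$ is \emph{idempotent} on an automaton if $v$ and $v^2$ induce
the same relation on its states. A B\"uchi automaton is \emph{$k$-ambiguous} if every
$\omega$-word has at most $k$ accepting runs. DRA stands for deterministic Rabin automaton.

\paragraph{Families of automata.}
A \emph{family} $\U=(\Q,\{\PP^q\}_{q\in A})$ consists of a leading NFA $\Q$, a set $A$ of its
states, and progress NFA $\PP^q$ with initial state $\iota_q$ and final states $F_q$. Its
\emph{size} is $(|\Q|,\max_q|\PP^q|)$. Let $\Q(u)$ be the set of states reached on $u$, and put
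\[
V_q=\{v\in\Sigma^+\mid v\text{ labels a path from $q$ to $q$ in $\Q$, and }v\in\La(\PP^q)\}.
\]
The family \emph{accepts $(u,v)$ via $q$} if $q\in A\cap\Q(u)$ and $v\in V_q$. It then also accepts
every $(uv^i,v)$ via $q$, so the first component can be made arbitrarily long. We use this
repeatedly. Let $\La(\U)=\{uv^\omega\mid\U\text{ accepts }(u,v)\}$. We say that $\U$
\emph{represents} $E$ if $E$ is $\omega$-regular and $\La(\U)=\UP(E)$.

A pair $(u,v)$ is \emph{normalized} if $v$ labels a cycle at some $q\in A\cap\Q(u)$. The family is
\emph{saturated} if it accepts every normalized $(u,v)$ with $uv^\omega\in\La(\U)$. It is
\emph{almost saturated} if acceptance of $(u,v)$ implies acceptance of $(u,v^i)$ for all $i\ge1$.
Saturated families are almost saturated.

In an FDFA all components are DFA and $A$ contains all leading states. In an FNFA the leading
automaton is a DFA, and in an FUFA the progress automata are UFA. A dFUFA satisfies both
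conditions. We call an FUFA \emph{proper} if it meets the standing assumptions of \cite{BKS}:
\begin{itemize}
\item it is saturated;
\item it is \emph{decomposition-unambiguous}: no pair is accepted via two different states;
\item it is \emph{power-unambiguous}: if $(u,v)$ is accepted via $q$, and $v$ leads from $\iota_q$
to $f\in F_q$, then every $v^i$ with $i\geq 1$ labels a path from $f$ into $F_q$.
\end{itemize}

\paragraph{Markov chains and MDPs.}
An MDP $\M$ has a finite state set $S$, an initial state, a labeling $\ell\colon S\to\Sigma$, and
in each state a finite nonempty set of actions. Each action has a rational distribution over
successors. We write $\Pmax(E)$ for the maximal probability, over all schedulers, that the
generated trace lies in $E$. A DTMC has one action per state. Its transition probabilities are
$P(s,s')$, and we write $\PrM(E)$. Completeness results refer to deciding whether the probability
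is at least a given rational threshold.

A finite path $y=s_0\dots s_t$ has length $|y|=t$ and trace $\tr(y)=\ell(s_0)\cdots\ell(s_{t-1})$.
The last label is omitted so that $\tr$ respects concatenation. Paths may start anywhere, and those
from the initial state are \emph{initial}. Cycles have positive length. A path \emph{contains}
another if the latter occurs in it contiguously. The product $\M\otimes\D$ of a DTMC with a
deterministic automaton moves from $(s,d)$ to $(s',d\cdot\ell(s))$ with probability $P(s,s')$.
For a bottom strongly connected component (BSCC) $C$, the product $C\otimes\D$ is defined in the
same way on all pairs with first component in $C$.

We use three standard facts \cite[Ch.~10]{BK}. Almost every path of a DTMC enters a BSCC and
contains each of its finite paths infinitely often. For $\omega$-regular $E$, the value $\Pmax(E)$
is attained by a deterministic finite-memory scheduler. For B\"uchi objectives, the value and an
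optimal deterministic memoryless scheduler are computable in polynomial time.

\paragraph{Good-for-MDPs automata.}
Let $\B$ be a B\"uchi automaton with accepting transitions and at least one transition for each
state and letter. In state $(s,b)$ of the MDP $\M\times\B$, the scheduler picks an action of $s$
and a transition of $\B$ from $b$ on $\ell(s)$. Let $\val(\M\times\B)$ be the maximal probability
of picking accepting transitions infinitely often. A scheduler of $\M$ can simulate $\B$, so
$\val(\M\times\B)\le\Pmax(\La(\B))$. If equality holds for all $\M$, then $\B$ is
\emph{good for MDPs} \cite{GFM}.

\section{Model Checking MDPs against FDFA}\label{sec:mdp}

Our first result lifts the FDFA theorem of \cite{BKS} from DTMCs to MDPs, under a weaker
hypothesis on the family.

\begin{theorem}\label{thm:mdp}
Let $\F$ be an almost saturated FDFA of size $(n,m)$ that represents $E$. A good-for-MDPs B\"uchi
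automaton for $E$ with at most $n+n^2m^2$ states can be built in polynomial time. Hence, given
$\F$ and an MDP $\M$, one can compute in polynomial time $\Pmax(E)$ and an optimal deterministic
scheduler with at most $n+n^2m^2$ memory states.
\end{theorem}

The known translations to B\"uchi automata \cite{CNP,ABF} split the input into words that lead a
progress automaton from its initial state to a final state $f$, and also from $f$ to $f$. We use
the same words, but let the automaton abandon a failed attempt to read one. It follows two runs of
a progress automaton. The \emph{main run} is never interrupted. The \emph{probe} can be restarted,
and a restart is accepting if the probe has merged with the main run.

\begin{definition}
Let $\F=(\Q,\{\PP^q\}_{q\in\Q})$ be an FDFA. The states of $\B_\F$ are the states of $\Q$ and the
tuples $\langle q,r,p,t\rangle$ with $q,r\in\Q$ and $p,t\in\PP^q$. The initial state is that of
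$\Q$. For each letter $a$ and each $f\in F_q$, the transitions are
\begin{align*}
&\text{wait:} & r&\xrightarrow{a} r\cdot a,\\
&\text{jump:} & q&\xrightarrow{a}\langle q,\,q\cdot a,\,f\cdot a,\,\iota_q\cdot a\rangle,\\
&\text{step:} & \langle q,r,p,t\rangle&\xrightarrow{a}
   \langle q,\,r\cdot a,\,p\cdot a,\,t\cdot a\rangle,\\
&\text{reset:} & \langle q,q,f,t\rangle&\xrightarrow{a}
   \langle q,\,q\cdot a,\,f\cdot a,\,\iota_q\cdot a\rangle.
\end{align*}
The accepting transitions are the resets with $t=f$. A step that coincides with a reset counts as
a reset.
\end{definition}

\begin{lemma}\label{lem:sound}
If $\F$ is any FDFA, $E$ is $\omega$-regular and $\La(\F)\subseteq E$, then
$\La(\B_\F)\subseteq E$.
\end{lemma}
\begin{sketch}
On an ultimately periodic word, two suitable resets enclose a period on which the main run loops at
a final state and the probe merges with it. The progress automaton accepts this period.
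\end{sketch}

For the converse we need two lemmas on cycles in Markov chains, which are used again in
Section~\ref{sec:dtmc}. The first is a standard construction that also occurs in \cite{BKS}.

\begin{lemma}\label{lem:exh}
Let $C$ be a BSCC of a DTMC, $c\in C$, and $\D$ a deterministic automaton. There is a cycle $z$ at
$c$ such that, for every $d\in\D$, the lifting of $z$ from $(c,d)$ enters a BSCC of $C\otimes\D$
and visits all of its states. In particular, $z$ visits all states of $C$.
\end{lemma}
\begin{sketch}
Extend the cycle once for each $d$.
\end{sketch}

We call such a cycle \emph{$\D$-exhaustive}. A BSCC is \emph{rigid} if, for each of its states, all
infinite paths from that state have the same trace. The second lemma shows that outside rigid
BSCCs, regularity of the language can take the place of saturation.

\begin{lemma}\label{lem:cycle}
Let $\U$ be a family that represents $E$, and let $\mathcal X$ be a finite set of automata. Let $u$
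be an initial path of a DTMC that ends in a state $c$ of a BSCC $C$, and let $z$ be a cycle at $c$.
Assume that
\begin{enumerate}
\item every infinite extension of $u$ that contains $z$ infinitely often has its trace in $E$, and
\item $\U$ is almost saturated or $C$ is not rigid.
\end{enumerate}
Then there are an extension $u'$ of $u$ and a cycle $y$ at the last state of $u'$ such that $y$
contains $z$, the word $\tr(y)$ is idempotent on all automata in $\mathcal X$, and $\U$ accepts
$(\tr(u'),\tr(y))$.
\end{lemma}
\begin{sketch}
With almost saturation, take a power of an accepted period. In a non-rigid BSCC, build a cycle with
primitive trace whose rotations all contain $z$ and have idempotent traces. Any period that $\U$
accepts for the resulting word is then suitable.
\end{sketch}

Fix $\M$, $E$, an FDFA $\F$, and a deterministic finite-memory scheduler $\sigma$ that is optimal
for $E$. Let $\N$ be the reachable part of the DTMC induced by $\sigma$, with states extended to
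record the current state of the leading automaton of $\F$ and of a DRA for $E$. A BSCC of $\N$ is
\emph{winning} if its set of DRA states satisfies the Rabin condition. The probability of reaching
a winning BSCC is $\Pmax(E)$. The chain $\N$ is used only in the analysis.

Let $y$ be a cycle at a state $c$ of a BSCC $C$ of $\N$. Let $q$ be the leading state recorded in
$c$, and let $f=\iota_q\cdot\tr(y)$. We call $y$ a \emph{witness} if
\[
f\in F_q,\qquad f\cdot\tr(y)=f,\qquad (c,f)\text{ lies in a BSCC of }C\otimes\PP^q.
\]

\begin{lemma}\label{lem:witness}
\begin{enumerate}
\item If $\F$ is almost saturated and represents $E$, then every winning BSCC contains a witness.
\item Suppose that there is a witness at $c$, that $\N$ is in $c$, and that $\B_\F$ has only waited
so far. Then the further transitions of $\B_\F$ can be chosen on the fly so that almost surely
infinitely many of them are accepting.
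\end{enumerate}
\end{lemma}
\begin{sketch}
For (1), apply Lemma~\ref{lem:cycle} to an exhaustive cycle. For (2), jump with $f$, and reset with
probability $1/2$ at each return to $(c,f)$. Every reset has a positive chance of being followed by
$y$, which merges the probe with the main run.
\end{sketch}

\begin{proof}[Proof of Theorem~\ref{thm:mdp}]
In $\M\times\B_\F$, follow $\sigma$ and wait until $\N$ reaches a state at which a witness starts.
By Lemma~\ref{lem:witness}(1) this happens almost surely after a winning BSCC is entered.
Continuing as in Lemma~\ref{lem:witness}(2) and using Lemma~\ref{lem:sound}, we get
\[
\Pmax(E)\le\val(\M\times\B_\F)\le\Pmax(\La(\B_\F))\le\Pmax(E).
\]
Taking for $\M$ a lasso that generates a given word of $\UP(E)$ shows that
$\UP(E)\subseteq\La(\B_\F)$. So $\La(\B_\F)=E$, and $\B_\F$ is good for MDPs. The algorithm is:
\begin{enumerate}
\item Build $\M\times\B_\F$.
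\item Compute its value and an optimal deterministic memoryless scheduler.
\item Return the value, and read the scheduler as a scheduler of $\M$ with memory $\B_\F$.
\end{enumerate}
Each step takes polynomial time.
\end{proof}

A saturated FDFA is complemented by exchanging final and non-final progress states \cite{ABF}.
For saturated FDFA, minimal probabilities are therefore computable in polynomial time as well.

\begin{remark}
Unless $\mathrm{P}=\mathrm{NP}$, the polynomial bound does not extend from MDPs to two-player
games. A disjunction of two parity conditions has a saturated FDFA with one leading state, whose
progress automaton stores the largest priority seen for each condition. Games with such objectives
are NP-hard \cite{CHP}.
\end{remark}

The same construction yields the remaining upper bounds for MDPs.

\begin{proposition}\label{prop:mdpgen}
Given an MDP $\M$ and any family $\U$ that represents $E$, one can compute $\Pmax(E)$ in
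exponential time. If $\U$ is an FDFA, polynomial space suffices.
\end{proposition}
\begin{sketch}
Determinize the components if necessary. Non-rigid winning BSCCs still contain witnesses. Rigid
ones are covered by testing, in polynomial space, whether the scheduler can force the repetition
of a single word from some $V_q$.
\end{sketch}

\section{Model Checking DTMCs without Saturation}\label{sec:dtmc}

Let $\M$ be a DTMC and let $\U=(\Q,\{\PP^q\}_{q\in A})$ represent $E$. We call $\Q$
\emph{$k$-ambiguous} if it is so as a B\"uchi automaton with accepting states $A$.

\begin{theorem}\label{thm:dtmc}
Given $\M$, $\U$ and $k\ge1$ such that $\Q$ is $k$-ambiguous and all $\PP^q$ are polynomially
ambiguous, one can compute $\PrM(E)$ in time $N^{O(k)}$, where $N$ is the input length. For
arbitrary families, the model checking problem is in PSPACE.
\end{theorem}

The bound does not depend on the degrees of the ambiguity polynomials. The case $k=1$ contains both
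model checking theorems of \cite{BKS}. It also covers the FUFA constructed there from UBA and from
LTL formulas, whose leading automata are unambiguous but in general not deterministic.

The idea is that, up to a null set, the progress automata contribute only one bit for each pair of
a chain state and a leading state.

\begin{definition}
Let $s$ lie in a BSCC $C$ of $\M$ and let $q\in A$. The pair $(s,q)$ is \emph{good} if
\begin{itemize}
\item $C$ is rigid and the trace from $s$ is $v^\omega$ for some $v\in V_q$, or
\item $C$ is not rigid and every finite path in $C$ is contained in a cycle at $s$ with trace in
$V_q$.
\end{itemize}
Let $K$ be the set of initial paths $s_0s_1\dots$ on whose trace $\Q$ has a run $q_0q_1\dots$ such
that $(s_i,q_i)$ is good for infinitely many $i$.
\end{definition}

\begin{proposition}\label{prop:collapse}
For every family that represents $E$, almost every path $\pi$ of $\M$ satisfies $\tr(\pi)\in E$ iff
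$\pi\in K$.
\end{proposition}
\begin{sketch}
An $\omega$-regular set of positive measure includes all paths that extend some $u$ and contain
some cycle $z$ infinitely often. In a non-rigid BSCC, if these paths lie in $K$, then goodness
yields an accepted period containing $z$. If their traces lie in $E$, then Lemma~\ref{lem:cycle}
yields an accepted period containing any prescribed paths, which forces a good pair. In a rigid
BSCC there is only one continuation of the trace to consider.
\end{sketch}

To test goodness we use a spectral criterion. It goes back to Sch\"utzenberger's characterization
of complete codes \cite{BPR}, and is used for unambiguous automata in \cite{BKKMW,KM}.

\begin{lemma}\label{lem:good}
The good pairs can be computed in polynomial space. If $\Q$ is $k$-ambiguous for some $k$ and all
$\PP^q$ are polynomially ambiguous, they can be computed in polynomial time.
\end{lemma}
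\begin{sketch}
In the non-rigid case, $(s,q)$ is good iff every path of $C$ lifts to the trimmed product of $C$,
$\Q$ and $\PP^q$. Under the ambiguity assumptions a path has polynomially many lifts. The condition
then holds iff the weighted adjacency matrix of the product has eigenvalue $1$.
\end{sketch}

It remains to compute the measure of $K$. Write $\acc_\B(w)$ for the number of accepting runs of
$\B$ on $w$. We use the following results of Kiefer and Widdershoven. Part (1) is a special case of
their theorem on image-binary B\"uchi automata: take the disjoint union of the $\B_j$ with initial
weights $c_j$. It extends the UBA theorem of \cite{BKKMW}.

\begin{theorem}[\cite{KW}]\label{thm:kw}
\begin{enumerate}
\item Let $\B_1,\dots,\B_r$ be B\"uchi automata over the state set of a DTMC, each with a bounded
number of accepting runs per word. Let $c_1,\dots,c_r$ be rationals with
$\sum_jc_j\,\acc_{\B_j}(w)\in\{0,1\}$ for all $w$. The probability that this sum equals $1$ can be
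computed in polynomial time.
\item Model checking DTMCs against nondeterministic B\"uchi automata is in PSPACE.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dtmc}]
First compute the good pairs by Lemma~\ref{lem:good}. Let $\B$ be the B\"uchi automaton over $S$
with states $\Q\times\{0,1\}$ that starts in the initial state of $\Q$ with bit $0$. On the letter
$s$, it moves from $(q,b)$ to $(q',b')$, where $q'$ is an $\ell(s)$-successor of $q$, and $b'=1$
iff $(s,q)$ is good. The states with bit $1$ are accepting. An initial path is accepted iff it lies
in $K$, so by Proposition~\ref{prop:collapse} it is accepted with probability $\PrM(E)$.
Theorem~\ref{thm:kw}(2) gives the PSPACE bound.

If $\Q$ is $k$-ambiguous then so is $\B$, because good pairs lie in $S\times A$. We now apply
inclusion--exclusion, as in \cite{KW}. For $1\le j\le k$, let $\B_j$ be the product of $j$ copies
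of $\B$, with the usual deterministic counter that waits for an accepting state in each copy in
turn. It has $j(2|\Q|)^j$ states, and $\acc_{\B_j}(w)=\acc_\B(w)^j$. Define $c_1,\dots,c_k$ by
\[
\sum_{j=1}^kc_jx^j=1-\prod_{i=1}^k\Bigl(1-\frac xi\Bigr).
\]
This polynomial is $0$ at $0$, and $1$ at $1,\dots,k$. Hence $\sum_jc_j\,\acc_{\B_j}$ is the
indicator function of $\La(\B)$, and Theorem~\ref{thm:kw}(1) computes $\PrM(E)$ in time $N^{O(k)}$.
\end{proof}

\section{Lower Bounds and Succinctness}\label{sec:lower}

All hardness results below hold for the threshold $1$. Given DFA $\D_1,\dots,\D_k$ over an alphabet
$\Gamma$, it is PSPACE-complete to decide whether their languages have a common word \cite{Koz}.
By complementation, so is deciding whether their union is $\Gamma^*$.

\subsection{Ambiguous Leading Automata}

\begin{theorem}\label{thm:fufa}
Model checking DTMCs against proper FUFA is PSPACE-hard, even if the leading automaton is
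$k$-ambiguous for a $k$ given in unary and the only progress automaton is a two-state DFA. Under
the exponential time hypothesis, these instances cannot be solved in time $g(k)N^{o(k)}$ for any
computable $g$.
\end{theorem}
\begin{sketch}
The chain emits $\#w\#^\omega$ for a random $w\in\Gamma^*$, and the leading automaton guesses a
$\D_j$ that accepts $w$.
\end{sketch}

A variant of the reduction answers the question of \cite{BKS} about UFA-specifications.

\begin{corollary}\label{cor:ufa}
Given a DTMC $\M$ and a UFA $\mathcal A$, deciding whether
$\PrM(\La(\mathcal A)\cdot\Sigma^\omega)=1$ is PSPACE-complete.
\end{corollary}
\begin{sketch}
Delaying the acceptance of $\D_j$ by $j$ letters makes the union disjoint.
\end{sketch}

\subsection{Nondeterministic Progress Automata}

The next three results share one construction. Let $\#_1,\dots,\#_k\notin\Gamma$ be
\emph{separators}, not necessarily distinct. A \emph{block} is a word $w\#$ with $w\in\Gamma^*$ and
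$\#$ a separator. It is \emph{valid} if $w\in\La(\D_j)$ for some $j$ with $\#_j=\#$. Let
$E(\D_1,\dots,\D_k)$ consist of the infinite concatenations of blocks in which all but finitely
many blocks are valid. This language is $\omega$-regular.

\begin{lemma}\label{lem:block}
Let $d=\sum_j|\D_j|$. A saturated FNFA of size $(1,O(d^2))$ that represents $E(\D_1,\dots,\D_k)$
can be built in polynomial time. If the separators are pairwise distinct, it is a proper dFUFA.
\end{lemma}
\begin{sketch}
The progress automaton guesses a cyclic run that checks each block with one $\D_j$. With distinct
separators, the end of a block determines the guess.
\end{sketch}

\begin{theorem}\label{thm:progress}
Even for families with a single leading state,
\begin{enumerate}
\item model checking DTMCs against saturated FNFA is PSPACE-hard, and
\item model checking MDPs against proper dFUFA is EXPTIME-hard.
\end{enumerate}
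\end{theorem}
\begin{sketch}
For (1), use one separator and uniformly random letters. For (2), we simulate an alternating
machine by an MDP, in the style of \cite{CY}. The scheduler reports the tape contents. After each
simulated computation, a random separator selects one cell whose reports are checked.
\end{sketch}

So FDFA and dFUFA, which are both tractable for DTMCs, differ unconditionally for MDPs. They also
differ in succinctness.

\begin{proposition}\label{prop:succ}
For each $k\geq1$ there is a language represented by a proper dFUFA of size $(1,O(k^4))$ such that
every saturated FDFA of size $(n,m)$ for it has $nm\ge2^k$.
\end{proposition}
\begin{sketch}
Let $w\#_j$ be valid iff the $j$-th letter of $w$ is $1$. The leading and progress automata
together must distinguish all words in $\{0,1\}^k$.
\end{sketch}

\subsection{Unsaturated FDFA}

Finally, the hypothesis of almost saturation cannot be removed from Theorem~\ref{thm:mdp} unless
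$\mathrm{P}=\mathrm{PSPACE}$.

\begin{theorem}\label{thm:unsat}
Model checking MDPs against FDFA that represent $\omega$-regular languages is PSPACE-hard, even with
one leading state and all transition probabilities in $\{0,1\}$.
\end{theorem}
\begin{sketch}
The MDP emits words accepted by $\D_1,\dots,\D_k$ in cyclic order. The FDFA accepts if eventually
one word is repeated forever. To make its language regular, it also accepts if some $\D_j$
eventually rejects all words, which never happens in the MDP.
\end{sketch}

Theorems~\ref{thm:mdp} and~\ref{thm:dtmc} and Proposition~\ref{prop:mdpgen} give all upper bounds
in Table~\ref{tab}. Theorems~\ref{thm:fufa}, \ref{thm:progress} and~\ref{thm:unsat} give all lower
bounds, since a dFUFA is both an FUFA and an FNFA.

\section{Conclusion}

Saturated FDFA admit polynomial-time model checking of MDPs, as deterministic Rabin automata do.
For DTMCs, saturation is unnecessary, and tractability is governed by the ambiguity of the
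components. General FUFA are as hard as nondeterministic B\"uchi automata.

We have not classified minimal probabilities in MDPs beyond saturated FDFA, nor games with FDFA
objectives. The size of translations from B\"uchi automata to FUFA, also asked about in \cite{BKS},
is not addressed here.

\appendix

\section{Proofs of Section~\ref{sec:mdp}}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Both languages are $\omega$-regular, so it suffices to consider a word $w=xy^\omega$ with an
accepting run of $\B_\F$. After the jump, the first component of the run is a fixed state $q$.
There are infinitely many positions at which the run resets and the next reset is accepting. Choose
two of them, $|x|\le i<j$, with $i\equiv j\pmod{|y|}$ and with the same state $f\in F_q$ of the
main run. Let $u=w[0,i)$ and $v=w[i,j)$. Then $w=uv^\omega$, both $u$ and $uv$ lead $\Q$ to $q$,
and $f\cdot v=f$.

The first reset after $i$ occurs at a position $l\le j$ and is accepting. Thus
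$\iota_q\cdot w[i,l)=f\cdot w[i,l)$. By determinism, $\iota_q\cdot v=f\cdot v=f$. So $\F$ accepts
$(u,v)$, and $w\in E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exh}]
Since $\D$ is total, every path of $C$ lifts from every state above its starting point. So every
BSCC of $C\otimes\D$ projects onto $C$. Let $d_1,\dots,d_r$ be the states of $\D$, and let $z_0$ be
any cycle at $c$. Given $z_{i-1}$, lift it from $(c,d_i)$. Extend the lifting into a BSCC, through
all states of that BSCC, and on to a state above $c$. Let $z_i$ be the projection. Since $z_r$
extends every $z_i$, it has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Let $h$ map a word to the tuple of relations that it induces on the automata in $\mathcal X$. This
is a morphism into a finite monoid, so there is an $m\ge1$ such that $h(v^m)$ is idempotent for all
$v$. For a path $x$, write $h(x)$ for $h(\tr(x))$.

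\smallskip\noindent\textbf{$\U$ is almost saturated.}
The trace of $uz^\omega$ lies in $\UP(E)$. Hence $\U$ accepts a decomposition $(\tr(u'),v)$ of it,
where $u'$ is a prefix of $uz^\omega$ that extends $u$. Let $j=2m|z|$, and let $y$ be the segment
of length $j|v|$ that follows $u'$. Its length is a multiple of $|z|$ and at least $2|z|$, so $y$
is a cycle that contains $z$. Its trace $v^j$ is idempotent, and $\U$ accepts $(\tr(u'),v^j)$.

\smallskip\noindent\textbf{$C$ is not rigid.}
Let $\tr(z)$ be a power of the primitive word $\rho$. Suppose that every cycle at $c$ had its trace
in $\rho^+$. Every finite path from $c$ extends to a cycle, so all infinite paths from $c$ would
have trace $\rho^\omega$. As all of $C$ is reachable from $c$, the BSCC would be rigid. So there is
a cycle $z'$ at $c$ with $\tr(z')\notin\rho^+$. Put
\[
g=z^m,\qquad g'=(g\,z'g)^m,\qquad x=g\,g\,g'g'.
\]
Then $\tr(g)\in\rho^+$ and $\tr(g')\notin\rho^+$, so these two words do not commute. By the theorem
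of Lyndon and Sch\"utzenberger, $\tr(x)$ is primitive.

The elements $e=h(g)$ and $e'=h(g')$ are idempotent. Since $g'$ begins and ends with $g$, we have
$ee'=e'e=e'$. Every rotation of $x$ has the form $\beta\gamma\alpha$, where $\alpha\beta$ is one of
the four factors of $x$, and $\gamma$ consists of the other three in cyclic order. At least one of
those is $g'$. Hence $\gamma$ contains $z$, and $h(\gamma)=e'$. As $h(\alpha\beta)\in\{e,e'\}$,
\[
h(\beta\gamma\alpha)^2=h(\beta)\,e'\,h(\alpha\beta)\,e'\,h(\alpha)
=h(\beta)\,e'\,h(\alpha)=h(\beta\gamma\alpha).
\]
So every rotation of $x$ contains $z$ and has a primitive, idempotent trace.

The trace of $ux^\omega$ lies in $\UP(E)$. Hence $\U$ accepts a decomposition $(\tr(u'),v)$ of it,
where $u'$ is a prefix of $ux^\omega$ that extends $u$. The path after $u'$ is $\tilde x^\omega$
for a rotation $\tilde x$ of $x$. From $v^\omega=\tr(\tilde x)^\omega$ and primitivity we get
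$v=\tr(\tilde x)^j$ for some $j\ge1$. Take $y=\tilde x^j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
(1) Let $u$ be an initial path of $\N$ that ends in a winning BSCC $C$. Let $z$ be a cycle at its
last state that is exhaustive for the disjoint union of the progress automata. An extension of $u$
that contains $z$ infinitely often visits all states of $C$ infinitely often, so its trace is in
$E$. Apply Lemma~\ref{lem:cycle}, with the progress automata as $\mathcal X$, to obtain $u'$ and
$y$.

The last state $c$ of $u'$ records the leading state $q$ reached on $\tr(u')$. Let
$f=\iota_q\cdot\tr(y)$. Acceptance gives $f\in F_q$, and idempotence gives $f\cdot\tr(y)=f$. The
lifting of $y$ from $(c,\iota_q)$ ends in $(c,f)$. It enters a BSCC of $C\otimes\PP^q$ because $y$
contains $z$. Thus $y$ is a witness.

(2) Let $y$, $q$ and $f$ be as in the definition of a witness. The automaton $\B_\F$ is in $q$, and
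we take the jump for $f$. From then on, the pair formed by the state of $\N$ and the state of the
main run stays in the BSCC of $(c,f)$ in $C\otimes\PP^q$. The second component of $\B_\F$ always
equals the leading state recorded by $\N$. So whenever the pair is $(c,f)$, the automaton is in a
state $\langle q,q,f,t\rangle$ and can reset. At these moments we choose between reset and step
with a fair coin. At all other moments we step.

These choices turn $\N$ and $\B_\F$ together into a finite DTMC. From each of its reachable states,
the following has positive probability: go to $(c,f)$, reset, follow $y$ using only steps after its
first letter, and reset again. At the second reset the main run is in $f\cdot\tr(y)=f$ and the
probe is in $\iota_q\cdot\tr(y)=f$, so this reset is accepting. Hence every BSCC of this DTMC
contains an accepting transition, and almost surely infinitely many are taken.
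\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mdpgen}]
If $\U$ is an FDFA, let $\F=\U$ and identify leading states with singletons. Otherwise, let the
leading automaton of $\F$ be the subset automaton of $\Q$, and let the progress automaton of a set
$R$ be a DFA for $\bigcup_{q\in R\cap A}V_q$. This FDFA can be built in exponential time. In both
cases $\La(\F)\subseteq\La(\U)\subseteq E$.

For $X\subseteq S$ let $\Pre_\varepsilon(X)=X$. Let $\Pre_{av}(X)$ be the set of states labeled $a$
that have an action whose successors all lie in $\Pre_v(X)$. Call $(s,q)\in S\times A$
\emph{locked} if there are $X\subseteq S$ and $v\in V_q$ with $s\in X\subseteq\Pre_v(X)$. In that
case a scheduler can force the trace $v^\omega$ from $s$. Being locked is decidable in
nondeterministic polynomial space, and hence in PSPACE: guess $X$, then guess $v$ from right to
left, storing only the current predecessor set and a state of an NFA for the reversal of $V_q$.

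Extend $\M\times\B_\F$ by a sink with an accepting loop. Add an action to this sink at each waiting
state $(s,R)$ for which some $(s,q)$ with $q\in R\cap A$ is locked. We show that the value of the
extended product is $\Pmax(E)$. This implies both bounds, as the value is computable in time
polynomial in the size of the product.

\smallskip\noindent\textbf{The value is at most $\Pmax(E)$.}
A scheduler of $\M$ simulates a given scheduler of the product. If the new action is taken after a
trace $x$, it forces $v^\omega$ for some $q\in A\cap\Q(x)$ and $v\in V_q$. Then $xv^\omega\in E$.
All other accepting plays have traces in $E$ by Lemma~\ref{lem:sound}.

\smallskip\noindent\textbf{The value is at least $\Pmax(E)$.}
Define $\sigma$ and $\N$ as in Section~\ref{sec:mdp}, and let $C$ be a winning BSCC. It suffices to
find in $C$ a witness or a state at which the new action is available. Indeed, we can then follow
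$\sigma$, wait for that state, and either use Lemma~\ref{lem:witness}(2) or move to the sink.

Suppose that $C$ is not rigid. Choose $u$, $z$ and $\mathcal X$ for $\F$ as in the proof of
Lemma~\ref{lem:witness}(1), and apply Lemma~\ref{lem:cycle} to $\U$. Then $\U$ accepts
$(\tr(u'),\tr(y))$ via some $q$. The last state of $u'$ records $R=\Q(\tr(u'))$, which contains
$q$. So the progress automaton of $R$ accepts $\tr(y)$. As $\tr(y)$ is idempotent on that automaton
and $y$ contains $z$, the cycle $y$ is a witness as before.

Suppose that $C$ is rigid. Take an initial path that enters $C$ and then repeats a cycle through
all of $C$. Its trace is in $\UP(E)$. So $\U$ accepts a decomposition $(\tr(u'),v)$ of it via some
$q$, where the prefix $u'$ ends in a state $c\in C$. Write $v=a_0\cdots a_{l-1}$. For
$0\le i\le l$, consider the states of $C$ from which the trace is $a_i\cdots a_{l-1}v^\omega$, and
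let $X_i$ be the set of their components in $S$. Then $X_l=X_0$, and the actions chosen by $\sigma$
show that $X_i\subseteq\Pre_{a_i}(X_{i+1})$ for $i<l$. Hence $X_0\subseteq\Pre_v(X_0)$. The
$S$-component $s$ of $c$ lies in $X_0$, so $(s,q)$ is locked. The set recorded in $c$ contains $q$,
so the new action is available at $c$.
\end{proof}

\section{Proofs of Section~\ref{sec:dtmc}}

The following observation is a form of the known agreement between probabilistic and topological
largeness for $\omega$-regular sets \cite{VV}.

\begin{lemma}\label{lem:positive}
Let $Z\subseteq S^\omega$ be an $\omega$-regular set of positive measure in $\M$. There are an
initial path $u$ ending in a BSCC, and a cycle $z$ at its last state, such that $Z$ includes every
infinite extension of $u$ that contains $z$ infinitely often.
\end{lemma}
\begin{proof}
Label each state by itself, and let $\D$ be a DRA for $Z$. As $Z$ has positive measure, some
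initial path $u$ leads $\M\otimes\D$ into a BSCC $B$ that satisfies the Rabin condition. Then $u$
ends in a BSCC of $\M$. Let $z$ be a $\D$-exhaustive cycle at its last state. The lifting of an
extension of $u$ stays in $B$, and it visits all of $B$ during each later occurrence of $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
Let $T$ be the set of initial paths with trace in $E$. Both $T$ and $K$ are $\omega$-regular.
Suppose that $Z=K\setminus T$ or $Z=T\setminus K$ has positive measure. Take $u$ and $z$ from
Lemma~\ref{lem:positive}, and let $C$ be the BSCC in which $u$ ends.

\smallskip\noindent\textbf{The case $Z=K\setminus T$.}
Since $uz^\omega\in K$, this path has a prefix $u'$ that extends $u$ and ends in a state $s$ such
that $(s,q)$ is good for some $q\in\Q(\tr(u'))$.

If $C$ is rigid, the trace of $uz^\omega$ is $\tr(u')v^\omega$ for some $v\in V_q$. So
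$uz^\omega\in T$, a contradiction. Otherwise there is a cycle $y$ at $s$ that contains $z$ and has
its trace in $V_q$. Then $u'y^\omega\in T$. But $u'y^\omega\in Z$ by the choice of $u$ and $z$,
again a contradiction.

\smallskip\noindent\textbf{The case $Z=T\setminus K$.}
Let $C$ be rigid. Since $uz^\omega\in T$, the family accepts a decomposition $(x,v)$ of its trace
via some $q$, with $|x|\ge|u|$. There is a run of $\Q$ that is in $q$ at all positions $|x|+i|v|$.
At each of them the path is in a state $s\in C$ from which the trace is $v^\omega$, so $(s,q)$ is
good. Hence $uz^\omega\in K$, a contradiction.

Now let $C$ be non-rigid. For each $(s,q)\in C\times A$ that is not good, choose a finite path
$y_{s,q}$ in $C$ that is contained in no cycle at $s$ with trace in $V_q$. Extend $z$ to a cycle
$\hat z$ that contains all these paths. Lemma~\ref{lem:cycle}, applied to $u$ and $\hat z$, yields
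an extension $u'$ of $u$ and a cycle $y$ at its last state $s$, such that $y$ contains $\hat z$ and
$(\tr(u'),\tr(y))$ is accepted via some $q$. If $(s,q)$ were not good, $y$ would contradict the
choice of $y_{s,q}$. So $(s,q)$ is good, and the run that returns to $q$ after each copy of $y$
shows $u'y^\omega\in K$. This contradicts $u'y^\omega\in Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
We may assume that all states of $\Q$ are reachable, as the others affect neither $\La(\U)$ nor
$K$. A BSCC $C$ is non-rigid iff two paths of equal length from a common state end in differently
labeled states. This is a reachability question in $C\times C$. Fix $(s,q)\in C\times A$.

If $C$ is rigid, take a shortest cycle at $s$ and write its trace as a power of a primitive word
$x$. The trace from $s$ is $x^\omega$. So $(s,q)$ is good iff $V_q\cap x^+\ne\emptyset$, which is
decidable in polynomial time.

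Let $C$ be non-rigid. Form the graph on $C\times\Q\times\PP^q$ with an edge from $(c,r,p)$ to
$(c',r',p')$ if $P(c,c')>0$ and $r',p'$ are $\ell(c)$-successors of $r,p$, respectively. Let $H$ be
its restriction to the vertices that lie on a path from $(s,q,\iota_q)$ to
$\{s\}\times\{q\}\times F_q$. A path of positive length in $C$ is contained in a cycle at $s$ with
trace in $V_q$ iff it is the projection of a path of $H$. Therefore
\begin{equation}\label{eq:lift}
(s,q)\text{ is good}\quad\text{iff}\quad\text{every finite path in $C$ lifts to $H$.}
\end{equation}
A path without a lift can be guessed step by step, storing only the set of end vertices of the
lifts so far. This proves the bound on space.

Now assume the bounds on ambiguity, and let $H$ be nonempty, since otherwise $(s,q)$ is not good.
We claim that a path inside one strongly connected component of $H$ is determined by its projection
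and its two end vertices. Otherwise, appending a common return path gives two distinct cycles at a
vertex $(c,r,p)$ with the same projection. Let $x$ be the trace of this projection.
\begin{itemize}
\item Suppose that the cycles differ in $\Q$. By the definition of $H$, the states $q$ and $r$ are
reachable from each other. So $q$ has two distinct cycles with a common label $x'$. For $w$ with
$q\in\Q(w)$, the word $w(x')^\omega$ has infinitely many runs that visit $q\in A$ infinitely often.
This contradicts $k$-ambiguity.
\item Suppose that they differ in $\PP^q$. The state $p$ is reachable from $\iota_q$ and can reach
$F_q$. So there are words $w,w'$ such that $wx^iw'$ has at least $2^i$ accepting runs for all $i$.
This contradicts polynomial ambiguity.
\end{itemize}
By the claim, a lift of a given path is determined by its end vertices and by the fewer than $|H|$
edges that change component, together with their positions. Hence, for fixed $H$, a path of length
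$t$ has $O(t^{|H|})$ lifts.

Let $W$ be the adjacency matrix of $H$ in which an edge above $(c,c')$ has weight $P(c,c')$. The
sum of the entries of $W^t$ is
\[
b_t=\sum_{c_0\dots c_t\text{ path in }C}\ \prod_{i<t}P(c_i,c_{i+1})\cdot
\bigl(\text{number of lifts of }c_0\dots c_t\bigr),
\]
and the spectral radius of $W$ is $\lim_t b_t^{1/t}$. If every path lifts, then
$1\le b_t=O(t^{|H|})$. The spectral radius is then $1$, and it is an eigenvalue by the
Perron--Frobenius theorem. If some path $y$ has no lift, then only paths that avoid $y$ contribute
to $b_t$. From every state of $C$, the path $y$ occurs within $|C|+|y|$ steps with probability
bounded away from $0$. So $b_t$ decays exponentially, and the spectral radius is less than $1$.

By \eqref{eq:lift}, the pair $(s,q)$ is good iff $\det(I-W)=0$. This is decidable in polynomial
time.
\end{proof}

\section{Proofs of Section~\ref{sec:lower}}

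\begin{proof}[Proof of Theorem~\ref{thm:fufa}]
Given $\D_1,\dots,\D_k$, let $\Sigma=\Gamma\cup\{\#\}$ with $\#\notin\Gamma$. The leading automaton
is the disjoint union of the $\D_j$, together with a new initial state and a new state $f$. It has
$\#$-transitions from the new initial state to the initial state of each $\D_j$, from each final
state of a $\D_j$ to $f$, and from $f$ to itself. Let $A=\{f\}$, and let $\PP^f$ be the two-state
DFA for $\Sigma^+$.

Every normalized pair is accepted, $A$ is a singleton, and the final state of $\PP^f$ is a sink. So
the family is a proper FUFA. It represents $E=\#\bigl(\bigcup_j\La(\D_j)\bigr)\#^\omega$. Its
leading automaton is $k$-ambiguous, since its only choice is that of $j$.

The DTMC first emits $\#$. It then emits uniformly random letters of $\Sigma$ until the next $\#$,
and $\#$ forever after that. Almost surely its trace is $\#w\#^\omega$ with $w\in\Gamma^*$, and
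each $w$ has positive probability. So $\PrM(E)=1$ iff $\bigcup_j\La(\D_j)=\Gamma^*$.

For the second claim, let $\Gamma$ be the vertex set of a simple graph and $k\le|\Gamma|$. Let
$\D_j$ reject exactly the words $x_1\cdots x_k$ of length $k$ in which $x_j$ is adjacent to all of
$x_{j+1},\dots,x_k$. This takes $O(k|\Gamma|)$ states. Then $\PrM(E)<1$ iff the graph has a
$k$-clique, and $N$ is polynomial in $|\Gamma|$. Under the exponential time hypothesis, $k$-clique
has no $g(k)|\Gamma|^{o(k)}$ algorithm \cite{CHKX}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ufa}]
The languages $\#\La(\D_j)\#^j$ are pairwise disjoint and have DFA of polynomial size. So their
union has a UFA $\mathcal A$ of polynomial size. For $w\in\Gamma^*$, the word $\#w\#^\omega$ has a
prefix in $\La(\mathcal A)$ iff $w\in\bigcup_j\La(\D_j)$. Hardness follows with the DTMC of the
previous proof. Membership follows from Theorem~\ref{thm:kw}(2).
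\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Write $E=E(\D_1,\dots,\D_k)$. Let $\G$ be the disjoint union of the $\D_j$, with additional
$\#_j$-transitions from every final state of $\D_j$ to the initial states of all $\D_i$. We claim
that
\begin{equation}\label{eq:block}
uv^\omega\in E\quad\text{iff}\quad v\text{ contains a separator and labels a cycle of }\G.
\end{equation}
If the right side holds, repeating the cycle shows that all blocks of $v^\omega$ after the first
are valid. Conversely, let $uv^\omega\in E$. Then $v=v_1\#v_2$ for some separator $\#$. Each block
of $v_2v_1\#$ occurs infinitely often as a block of $uv^\omega$, and is therefore valid. Choosing a
suitable $\D_j$ for each block gives a cycle labeled $v_2v_1\#$. A rotation of it is labeled $v$.

The leading automaton has one state, which belongs to $A$ and loops on all letters. The progress
automaton has an initial state $\iota$ and states $(x,y,b)\in\G\times\G\times\{0,1\}$. On a letter
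$a$, it moves from $(x,y,b)$ to $(x,y',b')$, where $y'$ is an $a$-successor of $y$, and $b'=1$ iff
$b=1$ or $a$ is a separator. The state $\iota$ has the outgoing transitions of all states
$(x,x,0)$. The final states are the $(x,x,1)$.

No word without a separator is accepted. On a word $v$ with a separator, accepting runs correspond
bijectively to paths of $\G$ that are labeled $v$ and end where they start. By \eqref{eq:block},
the family accepts $(u,v)$ iff $uv^\omega\in E$. So it is saturated and represents $E$.

Now let the separators be distinct, and consider any position on a cycle labeled $v$. The state at
this position belongs to $\D_j$, where $\#_j$ is the next separator in cyclic order. It is the
state that $\D_j$ reaches on the letters since the previous separator in cyclic order. Hence the
cycle is unique, and the progress automaton is a UFA. If $v$ leads from $\iota$ to $(x,x,1)$, then
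$v$ also labels a cycle at $(x,x,1)$. This gives power-unambiguity. Decomposition-unambiguity holds
because $|A|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:progress}]
In both parts, the family is obtained from Lemma~\ref{lem:block} for $E=E(\D_1,\dots,\D_k)$.

(1) Let all separators equal $\#$. After a fixed first letter, the DTMC emits independent uniform
letters of $\Gamma\cup\{\#\}$. Almost surely every word $\#w\#$ occurs infinitely often. So
$\PrM(E)=1$ if $\bigcup_j\La(\D_j)=\Gamma^*$, and $\PrM(E)=0$ otherwise.

(2) Acceptance by alternating polynomial-space Turing machines is EXPTIME-hard \cite{CKS}. Take
such a machine and an input. We may assume that all computations halt and use only the cells
$1,\dots,k$. We may also assume that each non-halting control state has two, possibly equal,
transitions for each tape symbol. Let $\Gamma$ consist of a padding letter $\bot$ and of the
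triples $(j,a,b)$, meaning that $a$ is read in cell $j$ and replaced by $b$. The separators are
distinct.

The DFA $\D_j$ stores the content of cell $j$, starting with its initial content. On $(j,a,b)$ it
stores $b$ if the stored symbol is $a$, and otherwise enters a rejecting sink. It ignores all other
letters, and all its states except the sink are final.

The MDP stores the control state and the head position, but not the tape. It works in rounds, each
starting with the initial control state and head position. In a non-halting control state with the
head on cell $j$, the scheduler \emph{claims} a symbol $a$. One of the two transitions for $a$ is
then selected, by the scheduler in an existential state and by a fair coin in a universal state. If
this transition writes $b$, the MDP emits $(j,a,b)$ and updates the control state and the head.
If the head leaves $\{1,\dots,k\}$ or the control state is rejecting, the MDP emits $\bot$ forever.
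In an accepting control state, it emits $\#_j$ for a uniformly random $j$ and starts a new round.
All auxiliary states emit $\bot$. This MDP has polynomial size, and its completed rounds are the
blocks of its trace.

If the machine accepts, the scheduler claims the true symbols and follows a winning strategy of the
existential player. Every round then ends in a valid block, so $\Pmax(E)=1$.

Suppose that the machine rejects. Fix a winning strategy of the universal player and a bound $t$ on
the length of computations. Consider any scheduler and any history at which a round starts. With
probability at least $2^{-t}$, the coins follow the fixed strategy for as long as all claims in the
round are true. In that event the round either never ends or contains a false claim. If the first
false claim concerns cell $j$, then $\D_j$ enters its sink. Should the round end, $\#_j$ is chosen
with probability $1/k$. So the round ends in a valid block with conditional probability at most
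$1-2^{-t}/k$. For each $i$, it follows that all rounds from the $i$-th on end in valid blocks with
probability $0$. A union bound over $i$ gives $\Pmax(E)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:succ}]
Let $\Gamma=\{0,1\}$ and use distinct separators. Let $\D_j$ accept the words that have a $j$-th
letter and whose $j$-th letter is $1$. It has $j+2$ states, so Lemma~\ref{lem:block} gives a proper
dFUFA of size $(1,O(k^4))$ for $E=E(\D_1,\dots,\D_k)$.

Let $\F$ be a saturated FDFA of size $(n,m)$ for $E$, and let $G$ be the set of valid blocks.
Consider the graph on the leading states reached by $G^*$, with edges from $r$ to $r\cdot g$ for
$g\in G$. Choose $u\in G^*$ that leads to a state $q$ in a bottom strongly connected component of
this graph.

If $nm<2^k$, there are distinct $w,w'\in\{0,1\}^k$ with $q\cdot w=q\cdot w'$ and
$\iota_q\cdot w=\iota_q\cdot w'$. We may assume that, for some $j$, the $j$-th letter of $w$ is $1$
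and that of $w'$ is $0$. Since $w\#_j\in G$, there is an $x\in G^*$ with $q\cdot w\#_jx=q$. The
pair $(u,w\#_jx)$ is normalized and describes a word of $E$, so it is accepted by saturation. Then
$(u,w'\#_jx)$ is accepted as well. But the word it describes contains the invalid block $w'\#_j$
infinitely often, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unsat}]
Let $J=\bigcap_j\La(\D_j)$. Deciding $J\ne\emptyset$ is PSPACE-hard even under the promise
$|J|\le1$. Indeed, in the reduction of \cite{Koz} the intersection can be taken to consist of the
accepting computation history, if there is one, of a deterministic machine.

Take new letters $e_0,\dots,e_k$, and let $\mu=e_0e_1\cdots e_k$ and
$R_j=\Gamma^*\setminus\La(\D_j)$. The FDFA $\F$ has one leading state, and its progress automaton
accepts
\[
\mu\,\Gamma^*\ \cup\ \bigcup_{j=1}^k e_j\cdots e_k\,R_j\,(\mu R_j)^*\,e_0\cdots e_{j-1}.
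\]
The first letter determines which of the $k+1$ terms applies, so this language has a DFA of
polynomial size. Let
\[
E=\bigcup_{w\in J}\Sigma^*(\mu w)^\omega\ \cup\ \bigcup_{j=1}^k\Sigma^*(\mu R_j)^\omega .
\]
This language is $\omega$-regular because $J$ is finite.

We check that $\La(\F)=\UP(E)$. A period $\mu w$ yields a word of $E$, since $w$ lies in $J$ or in
some $R_j$. A period from the term with index $j$ yields a word of $\Sigma^*(\mu R_j)^\omega$.
Conversely, the words in $\Sigma^*(\mu w)^\omega$ have the accepted period $\mu w$. An ultimately
periodic word in $\Sigma^*(\mu R_j)^\omega$ has a period that starts at an arbitrarily late
occurrence of $e_j$ and ends just before another one. This period lies in the term with index $j$.

The MDP has no randomness. It emits $\mu$, and then lets the scheduler emit letters of $\Gamma$
while it simulates $\D_1$. Whenever $\D_1$ is in a final state, the scheduler may instead emit
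$\mu$ and continue in the same way with $\D_2$, and so on cyclically. A trace with finitely many
occurrences of $\mu$ is not in $E$. The other traces are exactly the words $\mu w_1\mu w_2\cdots$
with $w_i\in\La(\D_j)$ whenever $i\equiv j\pmod k$. None of them lies in any
$\Sigma^*(\mu R_j)^\omega$. Hence $\Pmax(E)=0$ if $J=\emptyset$. If $w\in J$, the scheduler can
produce $(\mu w)^\omega$, so $\Pmax(E)=1$.
\end{proof}

\end{document}
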